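# Shared endpoints of disjoint geodesics in the directed landscape: a short proof via Brownian zero sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Ganguly and Hammond identified two sets of shared endpoints of disjoint geodesics in the directed landscape with the supports of random measures, and showed that both sets have Hausdorff dimension 1/2. We give a short proof of all these statements that uses no estimate on the probability that geodesics are disjoint. The definition of the Airy sheet places the marginal supports inside Brownian zero sets. Coalescence of geodesics then follows because planar Brownian motion does not hit points. The two-dimensional upper bound follows by counting rows and columns.

## 1. Introduction

Let $\mathcal L(x,s;y,t)$, $s<t$, be the directed landscape of Dauvergne, Ortmann and Virág [6]. A *geodesic* from $(x,s)$ to $(y,t)$ is a continuous function $\pi:[s,t]\to\mathbb R$ with $\pi(s)=x$ and $\pi(t)=y$ such that
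$$\sum_i\mathcal L(\pi(t_{i-1}),t_{i-1};\pi(t_i),t_i)=\mathcal L(x,s;y,t)$$
for every partition $s=t_0<\dots<t_n=t$.

Define a measure $\mu^{s,t}$ on $\mathbb R^2$ by
$$\mu^{s,t}([x,x']\times[y,y'])=\mathcal L(x,s;y,t)+\mathcal L(x',s;y',t)-\mathcal L(x,s;y',t)-\mathcal L(x',s;y,t).\tag{1}$$
The right side is continuous, and it is nonnegative by Lemma 1 below. For a compact interval $J$, the *marginal supports* are
$$X^{s,t}_J=\operatorname{Supp}\mu^{s,t}(\,\cdot\times J),\qquad Y^{s,t}_J=\operatorname{Supp}\mu^{s,t}(J\times\cdot\,).$$
Thus $Y^{0,t}_{[x_1,x_2]}$ is the set of local variation of the nondecreasing *difference profile* $y\mapsto\mathcal L(x_2,0;y,t)-\mathcal L(x_1,0;y,t)$. That is, it consists of the points having no neighbourhood on which the profile is constant.

The two exceptional sets are as follows.

- $\mathcal D^t_{x_1,x_2}$ is the set of $y$ for which there are geodesics $\pi_i$ from $(x_i,0)$ to $(y,t)$, $i=1,2$, with $\pi_1<\pi_2$ on $(0,t)$.
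- $\mathcal D^{s,t}$ is the set of $(x,y)$ for which there are geodesics $\pi_1,\pi_2$ from $(x,s)$ to $(y,t)$ with $\pi_1<\pi_2$ on $(s,t)$.

We omit time superscripts when $s=0$ and $t=1$.

**Theorem** (Bates–Ganguly–Hammond [2, Theorems 1.9 and 1.10, Proposition 4.1]). *Fix $x_1<x_2$. Almost surely:*

*(a) $\mathcal D^t_{x_1,x_2}=Y^{0,t}_{[x_1,x_2]}$ for all $t>0$, and $\mathcal D^{s,t}=\operatorname{Supp}\mu^{s,t}$ for all $s<t$.*

*(b) $\mathcal D_{x_1,x_2}$ and $\mathcal D$ both have Hausdorff dimension $1/2$.*

### Previous work

The proof in [2] rests on an estimate of Hammond [11] for Brownian last passage percolation: two disjoint geodesics join given intervals of length $\varepsilon$ with probability at most $\varepsilon^{3/2-o(1)}$. That estimate builds on the memoir [12]. In [2] it is transferred to $\mathcal L$ and used both for (a) and for the upper bound on $\dim\mathcal D$. The dimension of $Y_{[x_1,x_2]}$ is imported from Basu, Ganguly and Hammond [1].

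Several parts have since been reproved or strengthened.

- Ganguly and Hegde [10] and Dauvergne [4] showed that the increments of the difference profile are locally absolutely continuous with respect to those of Brownian local time. The first proof uses the boundary-data representation that Sarkar and Virág [15] built from semi-infinite geodesics. The second uses the extended landscape of Dauvergne and Zhang [9], and also recovers the first identity in (a) at a fixed time.
- Dauvergne [5, Section 3] treats coalescence by bounding the number of positions that geodesics can occupy at a fixed time, through an analysis of the Airy line ensemble.
- Dauvergne and Pankratz [7, Corollary 1.3] show that $\mathcal D$ lies on countably many decreasing curves. They quote [2] for its dimension.

In related work, Dauvergne and Syed [8] prove lower bounds matching Hammond's exponents, and Tassopoulos and Sarkar [16] study analogous exceptional sets in the Airy line ensemble.

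### What is new

The theorem is that of [2]. The contribution is its proof, which has three new steps.

1. **A direct comparison with Brownian zeros** (Proposition 5). We need only that each marginal support is locally *contained* in a Brownian zero set. This is weaker than the results of [4, 10]. It follows from the definition of the Airy sheet by one quasi-concavity inequality.
2. **Coalescence from the fact that planar Brownian motion misses points** (Lemma 6). If coalescence failed, two independent marginal supports would intersect.
3. **The dimension of $\mathcal D$ from its projections** (Section 6). A subset of a decreasing curve meets at most as many grid squares as rows and columns combined.

The proof needs no disjointness exponent, tail estimate for $\mathcal L$, convergence of prelimiting geodesics, semi-infinite geodesics or multi-path last passage values. It uses no result of [1, 2] or of the later papers above. Being qualitative, it does not recover the auxiliary tail bounds of [2].

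Some ideas are borrowed. The running-maximum representation is from [10], and the Hölder argument for the lower bound is from [1]. The path-switching arguments of Sections 3 and 5 follow [1, 2], and the decreasing structure of $\mathcal D$ appears in [7]. We prove each in the form we need.

## 2. Inputs

For continuous functions $f_1,f_2,\dots$, reals $p\le y$ and integers $k\ge j\ge1$, the last passage value is
$$f[(p,k)\to(y,j)]=\max_{p=t_k\le\dots\le t_{j-1}=y}\ \sum_{i=j}^k\big(f_i(t_{i-1})-f_i(t_i)\big).$$
A choice of the $t_i$ is a staircase path that occupies $[t_i,t_{i-1}]$ on line $i$.

We use the following published facts. All belong to the construction of $\mathcal L$ and its geodesics, or precede it.

**(F1) The landscape** [6, Definitions 1.2 and 1.4, Lemmas 9.1 and 10.2]. The function $\mathcal L$ is continuous, and for $s<r<t$,
$$\mathcal L(x,s;y,t)=\max_z\,[\mathcal L(x,s;z,r)+\mathcal L(z,r;y,t)].\tag{2}$$
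The functions $\mathcal L(\cdot,s;\cdot,t)$ for disjoint intervals $(s,t)$ are independent. Write $\mathcal S(x,y)=\mathcal L(x,0;y,1)$ for the Airy sheet. Then $\mathcal L(\cdot,s;\cdot,s+\sigma^3)$ has the law of $\sigma\mathcal S(\cdot/\sigma^2,\cdot/\sigma^2)$. The law of $\mathcal S$ is invariant under $(x,y)\mapsto(x+c,y+c)$ and under $(x,y)\mapsto(-y,-x)$. The law of $\mathcal S(x,y)+(x-y)^2$ does not depend on $(x,y)$.

**(F2) Geodesics** [6, Theorem 1.7 and Lemma 13.2]. Almost surely, every pair $(x,s),(y,t)$ with $s<t$ is joined by a leftmost and a rightmost geodesic. For a fixed pair, the geodesic is almost surely unique.

**(F3) The definition of the Airy sheet** [6, Definition 1.2]. The sheet can be coupled with the parabolic Airy line ensemble $\mathcal A=(\mathcal A_1,\mathcal A_2,\dots)$ so that $\mathcal S(0,\cdot)=\mathcal A_1$ and the following holds. Put
$$H_v(y)=\mathcal A[v\to(y,1)],\qquad v_k(x)=\big(-\sqrt{k/(2x)},\,k\big).$$
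Almost surely, for all rational $x>0$ and all rational $y,y'$,
$$H_{v_k(x)}(y')-H_{v_k(x)}(y)=\mathcal S(x,y')-\mathcal S(x,y)\quad\text{for all large }k.\tag{3}$$

**(F4) Airy lines are locally Brownian** [3, Theorem 3.1]. On any compact interval, the joint law of the increments of $\mathcal A_1,\dots,\mathcal A_k$ is absolutely continuous with respect to that of $k$ independent Brownian motions of variance 2. This follows from the Brownian Gibbs property on a larger interval. Given everything else, the top $k$ lines there are independent Brownian bridges conditioned on an event of positive probability.

**(F5) Brownian last passage is locally Brownian** [14]. For independent Brownian motions $B_i$, the process $y\mapsto B[(p,k)\to(y,j)]$ has the law of the highest of $k-j+1$ non-colliding Brownian motions started from 0 at time $p$. Non-colliding Brownian motions are a Doob transform of killed Brownian motion. So on compact subintervals of $(p,\infty)$, the increments of this process are absolutely continuous with respect to Brownian motion.

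We also use four classical facts about Brownian motion $W$; see [13]. It is locally $\alpha$-Hölder for every $\alpha<1/2$. Its zero set in a compact interval has upper box dimension at most $1/2$. If $W(0)=0$, the process $\max_{[0,y]}W-W(y)$ has the law of $|W|$ (Lévy's theorem). Finally, planar Brownian motion almost surely does not visit the origin at any positive time.

## 3. Planarity

Let $\mathcal Q=\mathbb Q^2\cup\{(x_1,0),(x_2,0)\}$. We work on the almost sure event that all leftmost and rightmost geodesics exist and that geodesics between points of $\mathcal Q$ are unique. On this event the present section is deterministic. When $s$ and $t$ are understood, "$x\to y$" means "from $(x,s)$ to $(y,t)$". We write $\gamma^-_{x,y}$ and $\gamma^+_{x,y}$ for the leftmost and rightmost geodesics $x\to y$.

By (2), refining a partition cannot increase the sum in the definition of a geodesic. It follows that:

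- restrictions of geodesics are geodesics;
- replacing a segment of a geodesic by another geodesic with the same endpoints gives a geodesic;
- concatenating geodesics at a maximizer in (2) gives a geodesic.

So $(z,r)$ lies on a geodesic $x\to y$ exactly when $z$ is a maximizer in (2). In particular, $\gamma^-_{x,y}(r)$ and $\gamma^+_{x,y}(r)$ are the least and greatest maximizers.

**Lemma 1.** *Let $x<x'$ and $y<y'$. The right side of (1) is nonnegative. It vanishes if and only if some geodesic $x\to y$ meets some geodesic $x'\to y'$.*

*Proof.* Write the right side of (1) as $P-C$, where $P$ is the sum of its first two terms. For $o\in\mathbb R\times(s,t)$ put
$$\Sigma(o)=\mathcal L(x,s;o)+\mathcal L(x',s;o)+\mathcal L(o;y,t)+\mathcal L(o;y',t).$$
By (2), $\Sigma(o)\le P$, with equality exactly when $o$ lies both on a geodesic $x\to y$ and on a geodesic $x'\to y'$. Likewise $\Sigma(o)\le C$. Here equality holds for some $o$, because geodesics $x\to y'$ and $x'\to y$ must cross. Hence $C=\max\Sigma$, and both claims follow. ∎

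**Lemma 2.** *(i) The paths $\gamma^\pm_{x,y}$ are nondecreasing in $x$ and in $y$. If $x_n\uparrow x$ and $y_n\uparrow y$, not necessarily strictly, then $\gamma^-_{x_n,y_n}\uparrow\gamma^-_{x,y}$ pointwise. The same holds for $\gamma^+$ with decreasing limits.*

*(ii) Let $\pi,\pi'$ be geodesics on $[s,t]$ with $\pi(t)<\pi'(t)$. Suppose that $\pi(s)<\pi'(s)$, or that both start at the same point of $\mathcal Q$. Then $\pi\le\pi'$.*

*Proof.* (i) By Lemma 1, increasing $x$ or $y$ adds a nondecreasing function of $z$ to the expression maximized in (2). This cannot decrease its least or its greatest maximizer. Hence $\gamma^-_{x_n,y_n}(r)$ increases to a limit that is at most $\gamma^-_{x,y}(r)$. By continuity of $\mathcal L$ the limit is a maximizer for $(x,y)$, so it is the least one. The argument for $\gamma^+$ is symmetric.

(ii) Choose $(q,t')\in\mathbb Q^2$, with $t'<t$ close to $t$, such that $\pi(t')<q<\pi'(t')$ and $\pi<\pi'$ on $[t',t]$. If the starting points differ, choose $(p,s')$ in the same way near time $s$. Otherwise let $(p,s')$ be the common starting point. The geodesic $\gamma$ from $(p,s')$ to $(q,t')$ is unique, so it is both leftmost and rightmost. By (i), $\pi\le\gamma\le\pi'$ on $[s',t']$. Outside this interval, $\pi\le\pi'$ by construction. ∎

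**Lemma 3.** *Let $\pi,\pi'$ be geodesics on $[s,t]$ with $\pi<\pi'$ on $(s,t)$, and let $y<\pi(t)$ and $y'>\pi'(t)$. Then $\mu^{s,t}([x,x']\times[y,y'])>0$ whenever $x<\pi(s)$ and $x'>\pi'(s)$. If $\pi,\pi'$ start at $(x_1,0),(x_2,0)$, this also holds with $[x,x']=[x_1,x_2]$.*

*Proof.* By Lemma 2(ii), every geodesic $x\to y$ is at most $\pi$, and every geodesic $x'\to y'$ is at least $\pi'$. So two such geodesics never meet, and Lemma 1 applies. ∎

## 4. Marginal supports lie in Brownian zero sets

Let $I=[a,b]$ with $a<b$, and let $W$ be a Brownian motion started from 0 at time $a-1$. Call a random compact subset of $I$, possibly empty, *Brownian* if its law is absolutely continuous with respect to that of $\{y\in I:W(y)=0\}$. Brownian sets have four properties.

**(B1)** A Brownian set almost surely has upper box dimension at most $1/2$.

**(B2)** Two independent Brownian subsets of $I$ are almost surely disjoint. Indeed, a common zero of two independent copies of $W$ is a visit of planar Brownian motion to the origin.

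**(B3)** If $R$ is a Brownian subset of $I$ and $\phi$ is a fixed affine bijection of $\mathbb R$, then $\phi(R)$ is a Brownian subset of $\phi(I)$. Indeed, the law of $W|_I$ has the same null sets as Wiener measure started from Lebesgue measure. The latter is preserved by time reversal and, up to a constant factor, by Brownian scaling.

**(B4)** If $(R_v)_{v\in V}$ is a countable family of Brownian subsets of $I$ and $v^*$ is any random index, then $R_{v^*}$ is Brownian. Indeed, $\mathbb P(R_{v^*}\in N)\le\sum_v\mathbb P(R_v\in N)$ for every measurable $N$.

Call a function $g$ *quasi-concave* if $g(y)\ge\min\{g(y_-),g(y_+)\}$ whenever $y_-\le y\le y_+$.

**Lemma 4.** *In the coupling (F3), almost surely, $H_v-\mathcal S(x,\cdot)$ is quasi-concave on $[p,\infty)$ for every $v=(p,k)$ and every positive integer $x$.*

*Proof.* Let $p\le y_-\le y\le y_+$, and let $u=(p',k')$ with $p'\le p$ and $k'\ge k$. An optimal staircase from $u$ to $(y,1)$ passes through some point $(z,k)$. Put $w=y_-$ if $z\le p$, and $w=y_+$ otherwise.

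An optimal staircase from $v$ to $(w,1)$ starts weakly on one side of $(z,k)$ and ends weakly on the other side of $(y,1)$. So the two staircases meet. Exchanging their final parts gives
$$H_u(y)+H_v(w)\le H_u(w)+H_v(y).$$
This says that $(H_v-H_u)(y)\ge(H_v-H_u)(w)$, so $H_v-H_u$ is quasi-concave.

Now let $y_-,y,y_+$ be rational, and take $u=v_{k'}(x)$ with $k'$ large. By (3), $H_u$ and $\mathcal S(x,\cdot)$ differ by the same constant at these three points. This proves the required inequality for rational triples, and continuity gives the rest. ∎

**Proposition 5.** *Fix $s<t$ and compact intervals $I=[a,b]$ and $J$. Each of $X^{s,t}_J\cap I$ and $Y^{s,t}_J\cap I$ can be coupled with a Brownian subset of $I$ that almost surely contains it.*

*Proof.* The flip symmetry in (F1) shows that $X_J$ has the law of $-Y_{-J}$. By this, scaling, translation and (B3), it suffices to treat $Y_{[0,x]}\cap I$. This set increases with $x$, so we may take $x$ to be a positive integer. We work in the coupling (F3). The set $Y_{[0,x]}$ is the set of local variation of the nondecreasing function
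$$Z=\mathcal S(x,\cdot)-\mathcal A_1.$$

*Step 1: countably many Brownian sets.* Let $V$ be the set of points $(p,k)=v_k(x')$ with integers $x'\ge1$ and $k\ge2$, and with $p<a-1$. For $v=(p,k)\in V$, decomposing at the last jump gives
$$H_v(y)-\mathcal A_1(y)=\max_{p\le z\le y}U_v(z),\qquad\text{where } U_v(z)=\mathcal A[v\to(z,2)]-\mathcal A_1(z).\tag{4}$$
We claim that, for each fixed $v\in V$, the set of record times
$$R_v=\Big\{y\in I:\ U_v(y)=\max_{[a-1,y]}U_v\Big\}$$
is Brownian.

This set depends only on the increments of $\mathcal A_1,\dots,\mathcal A_k$ on $[p,b]$. By (F4), it is enough to prove the claim with these lines replaced by independent Brownian motions. The two terms of $U_v$ are then independent. Since $p<a-1$, (F5) shows that $U_v-U_v(a-1)$ on $[a-1,b]$ is absolutely continuous with respect to Brownian motion of variance 4. By Lévy's theorem, the record times of a Brownian motion have the law of its zero set. This proves the claim.

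*Step 2: one of them contains the support.* Fix an integer $c>b$. By the last assertion of (F1), the random variables $\mathcal S(x',c+1)-\mathcal S(x',c)-2x'$, for $x'\ge1$, form a tight family. So almost surely some positive integer $x'$ satisfies
$$\mathcal S(x',c+1)-\mathcal S(x',c)>\mathcal S(x,c+1)-\mathcal S(x,c).$$
Applying (3) to $x'$, we obtain a random $v=(p,k)\in V$ such that $g=H_v-\mathcal S(x,\cdot)$ satisfies $g(c+1)>g(c)$. Take the first such $v$ in a fixed enumeration of $V$.

By Lemma 4, $g$ is quasi-concave. Let $p\le y\le y'\le c$. The triple $y,c,c+1$ forces $g(y)\le g(c)<g(c+1)$. The triple $y,y',c+1$ then gives $g(y')\ge g(y)$. Hence $g$ is nondecreasing on $[p,c]$.

By (4),
$$Z(y)=\max_{[p,y]}U_v-g(y).$$
If $y\in I\setminus R_v$, then $U_v(y)<\max_{[p,y]}U_v$, so the running maximum is constant near $y$. Thus $Z$ is nonincreasing near $y$. Since $Z$ is also nondecreasing, it is constant near $y$. Therefore $Y_{[0,x]}\cap I\subset R_v$, and $R_v$ is Brownian by Step 1 and (B4). ∎

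## 5. Coalescence and the proof of (a)

**Lemma 6.** *Almost surely the following holds for all $s<t$. If $\pi_n$ and $\gamma$ are geodesics on $[s,t]$ and $\pi_n\to\gamma$ pointwise, then $\pi_n$ meets $\gamma$ for all large $n$.*

*Proof.* We first show that almost surely
$$Y^{r_0,r_1}_{[-m,m]}\cap X^{r_1,r_2}_{[-m,m]}=\varnothing\quad\text{for all rational } r_0<r_1<r_2\text{ and all integers } m\ge1.\tag{5}$$
For fixed parameters, the two sets are independent by (F1). Given a compact interval $I$, we may therefore realize the joint law of their intersections with $I$ by taking the product of the two couplings in Proposition 5. These intersections then lie in independent Brownian sets, which are disjoint by (B2). A countable union over $I$ and the parameters proves (5).

Suppose now that $\pi_n$ misses $\gamma$ for infinitely many $n$. For each such $n$, one of the two paths lies strictly to the left of the other throughout $[s,t]$. Choose rationals $s<r_0<r_1<r_2<t$ and an integer $m$ larger than all $|\pi_n(r_i)|$ and $|\gamma(r_i)|$.

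Let $K$ be any compact interval with $\gamma(r_1)$ in its interior. For large $n$, the point $\pi_n(r_1)$ is also in the interior of $K$. Lemma 3, applied on $[r_0,r_1]$ and on $[r_1,r_2]$, gives
$$\mu^{r_0,r_1}([-m,m]\times K)>0\qquad\text{and}\qquad\mu^{r_1,r_2}(K\times[-m,m])>0.$$
Since $K$ was arbitrary, $\gamma(r_1)$ belongs to both sets in (5). This is a contradiction. ∎

**Proof of (a).** We treat the two identities together, on the single almost sure event given by Section 3 and Lemma 6. Let $s<t$ and $y\in\mathbb R$.

- For the first identity, take $s=0$, $x^-=x_n^-=x_1$ and $x^+=x_n^+=x_2$.
- For the second, take any $x\in\mathbb R$, and put $x^\pm=x$ and $x_n^\pm=x\pm1/n$.

In both cases put
$$\gamma^\pm=\gamma^\pm_{x^\pm,\,y},\qquad \pi_n^\pm=\gamma^\pm_{x_n^\pm,\,y\pm1/n},\qquad Q_n=[x_n^-,x_n^+]\times[y-\tfrac1n,\,y+\tfrac1n].$$
By Lemma 2(i), $\gamma^-\le\gamma^+$, and $\pi_n^-\uparrow\gamma^-$ and $\pi_n^+\downarrow\gamma^+$ pointwise. Since $\gamma^-$ is leftmost and $\gamma^+$ is rightmost, each identity amounts to the equivalence
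$$\gamma^-<\gamma^+\text{ on }(s,t)\quad\Longleftrightarrow\quad\mu^{s,t}(Q_n)>0\text{ for every }n.$$
The forward implication is Lemma 3.

For the converse, suppose that $\gamma^-(r)=\gamma^+(r)$ for some $r\in(s,t)$. Apply Lemma 6 on $[s,r]$ and on $[r,t]$. For all large $n$, the path $\pi_n^-$ meets $\gamma^-$ at times $\sigma$ and $\tau$ with $\sigma\le r\le\tau$. Replacing $\gamma^-$ by $\pi_n^-$ on $[\sigma,\tau]$ gives a geodesic with the same endpoints that is at most $\gamma^-$. As $\gamma^-$ is leftmost, this geodesic equals $\gamma^-$. Hence $\pi_n^-(r)=\gamma^-(r)$.

In the same way, $\pi_n^+(r)=\gamma^+(r)$ for all large $n$. So $\pi_n^-$ meets $\pi_n^+$, and $\mu^{s,t}(Q_n)=0$ by Lemma 1. ∎

## 6. Proof of (b)

By (a), $\mathcal D_{x_1,x_2}=Y_{[x_1,x_2]}$ and $\mathcal D=\operatorname{Supp}\mu$.

**Lower bounds.** The measure $\nu=\mu([x_1,x_2]\times\cdot)$ has distribution function $Z=\mathcal S(x_2,\cdot)-\mathcal S(x_1,\cdot)$. By (F1), the random variables $Z(y)-2(x_2-x_1)y$ form a tight family. So $Z(y)\to\infty$ in probability as $y\to\infty$, and $\nu\ne0$ almost surely.

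Each $\mathcal S(x_i,\cdot)$ has the law of $\mathcal A_1(\cdot-x_i)$. By (F4), $Z$ is therefore almost surely locally $\alpha$-Hölder for every $\alpha<1/2$. Inside a compact interval of positive $\nu$-mass, we thus have $\nu(K)\le C_\alpha|K|^\alpha$ for all intervals $K$. The mass distribution principle gives $\dim Y_{[x_1,x_2]}\ge1/2$.

If the segment $[x_1,x_2]\times\{y\}$ misses the closed set $\operatorname{Supp}\mu$, then so does a rectangle around it, and $y\notin Y_{[x_1,x_2]}$. Hence the projection of $\mathcal D$ to the second coordinate contains $Y_{[x_1,x_2]}$. Projections do not increase Hausdorff dimension, so $\dim\mathcal D\ge1/2$.

**Upper bound for $\mathcal D_{x_1,x_2}$.** By Proposition 5 and (B1), each set $Y_{[x_1,x_2]}\cap[-m,m]$ almost surely has upper box dimension at most $1/2$. Hausdorff dimension is at most upper box dimension and is stable under countable unions. So $\dim\mathcal D_{x_1,x_2}\le1/2$.

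**Upper bound for $\mathcal D$.** The set $\mathcal D$ is the union, over integers $m\ge1$ and rationals $q$, of the sets
$$E=E_{m,q}=\big\{(x,y)\in\mathcal D\cap(-m,m)^2:\ \gamma^-_{x,y}(\tfrac12)<q<\gamma^+_{x,y}(\tfrac12)\big\}.$$
No two points $(x,y),(x',y')$ of $E$ satisfy both $x<x'$ and $y<y'$. Otherwise Lemma 2(ii) would give
$$q<\gamma^+_{x,y}(\tfrac12)\le\gamma^-_{x',y'}(\tfrac12)<q.$$
Moreover, since $E\subset\operatorname{Supp}\mu\cap(-m,m)^2$, its two projections lie in
$$X=X_{[-m,m]}\cap[-m,m]\qquad\text{and}\qquad Y=Y_{[-m,m]}\cap[-m,m].$$
By Proposition 5 and (B1), both $X$ and $Y$ almost surely have upper box dimension at most $1/2$.

Let $N_\varepsilon(\cdot)$ count the half-open grid cells of side $\varepsilon$ that meet a set. Call a grid square *occupied* if it meets $E$. Every occupied square is the leftmost occupied square in its row or the highest occupied square in its column. Indeed, an occupied square to its left and another above it would contain points $(x,y)$ and $(x',y')$ of $E$ with $x<x'$ and $y<y'$. Therefore
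$$N_\varepsilon(E)\le N_\varepsilon(X)+N_\varepsilon(Y)\le\varepsilon^{-1/2-o(1)}.$$
So each $E_{m,q}$ has Hausdorff dimension at most $1/2$, and the same holds for their countable union $\mathcal D$. This completes the proof of the theorem. ∎
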